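\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Random tree growth with general weight function:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\rh}{\hat{\varrho}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of A.~Rudas \cite{Rudas} on the limiting
degree distribution of a growing random tree in which a node with $k$ children
attracts the next node with probability proportional to $w(k)$. The proof works
in discrete time and rests on the strong law for martingales with bounded
increments. An upper bound on the growth rate of the tree is inherited by every
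degree count, and counting the edges turns these bounds into equalities. We
obtain almost sure convergence, under weaker assumptions on $w$ than in
\cite{Rudas}.
\end{abstract}

\section{Introduction}

In the network model of Barab\'asi and Albert \cite{BA}, newcomers choose their
neighbors with probabilities proportional to the degrees. Its limiting degree
distribution was established by Bollob\'as, Riordan, Spencer and Tusn\'ady
\cite{BRST} and, for trees, by M\'ori \cite{Mori}. If the degree $k$ is replaced
by a nonlinear weight $w(k)$, the total weight of the graph becomes random and
couples all the degree counts. Krapivsky, Redner and Leyvraz \cite{KRL} computed
the limit on the premise that the total weight is asymptotically a constant
multiple of the number of nodes. The difficulty is to do without this premise.

In 2004, Rudas \cite{Rudas} proved convergence in probability for weights
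$w(k)\sim k^\alpha$, $0<\alpha\le1$. Her proof is set in continuous time. It
finds the asymptotics of first and second moments from renewal equations, for
which it estimates the pair correlation of a birth process, and then shows that
the rescaled size of the tree has no mass at zero in the limit. Rudas, T\'oth and
Valk\'o \cite{RTV} obtained almost sure convergence for a wider class of weights.
Their deduction is brief because the convergence is supplied by Nerman's limit
theorem for general branching processes \cite{Nerman}. Two later proofs for
sublinear weights avoid branching processes. Choi, Sethuraman and Venkataramani
\cite{CSV} pass to a fluid limit and analyze it by the spectral theory of
semigroups. Ben-Hamou, Broutin and Cazaux \cite{BBC} treat power weights, under a
condition on the exponent, by stochastic approximation and a coupling of
nonlinear Markov processes.

We prove Rudas's theorem without renewal theory, branching process theorems or a
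limiting differential equation. After one use of the martingale strong law, the
argument concerns sequences of real numbers. We never have to show that the total
weight per node converges: its upper limit is enough, thanks to the identity
\eqref{eq:key} below. The proof also applies when each new node sends several
edges, a case not covered in \cite{Rudas}. On the other hand, \cite{RTV} contains
more than we prove: it admits some irregular weights that we exclude, and it
describes the whole tree as seen from a random node.

Two ideas are borrowed. Dereich and Ortgiese \cite{DO}, studying linear
attachment with fitness, turn an upper bound on the random normalization into
lower bounds on empirical proportions, and our Lemma is a variant of the standard
stochastic approximation estimate used there. Forcing equalities along a
subsequence that attains an upper limit is the device of Erd\H{o}s, Feller and
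Pollard \cite{EFP} in their elementary proof of the renewal theorem. No result of
these papers is assumed.

\section{Model}

Let $\N=\{0,1,2,\dots\}$ and $w:\N\to(0,\infty)$. For $\lambda\ge0$ put
\[
c_k(\lambda):=\prod_{j=0}^{k-1}\frac{w(j)}{\lambda+w(j)},\qquad
\rh(\lambda):=\sum_{k=1}^\infty c_k(\lambda)\in(0,\infty],
\]
with $c_0(\lambda)=1$. Our only assumption is
\begin{equation}\label{eq:A}
\gamma:=\limsup_{k\to\infty}\frac{w(k)}{k}<\infty
\qquad\text{and}\qquad 1\le\rh(\gamma)\le\infty .
\end{equation}

This covers the weights of \cite{Rudas}. They have the form
$w(k)=k^\alpha+v(k)$ with $0<\alpha\le1$ and $v(k)=o(k^\alpha)$, where
$v(k)/k^2$ is summable if $\alpha=1$. (The increments of $w$ are also bounded
above there, which we do not need.)

\smallskip
\noindent(\emph{a}) If $\alpha=1$, then $\gamma=1$. The differences
$\frac1j-\frac1{w(j)}=\frac{v(j)}{jw(j)}$ are summable, so
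$c_k(1)\ge\exp\{-\sum_{j<k}1/w(j)\}\ge\mathrm{const}/k$ and $\rh(1)=\infty$.

\noindent(\emph{b}) If $\alpha<1$, then $\gamma=0$. Every $c_k(0)$ equals $1$, so
$\rh(0)=\infty$.

\smallskip
In (\emph{a}) we read summability as absolute summability, but nothing is lost by
this. Indeed, \eqref{eq:A} holds for \emph{every} $w(k)\sim k$ for which the
equation $\rh(\lambda^*)=1$ has a root, that is, whenever the limit in the
theorem is defined. For if $\lambda<1$, then
$c_{k+1}(\lambda)/c_k(\lambda)\ge k/(k+1)$ for large $k$, so
$\rh(\lambda)=\infty$. Hence $\lambda^*\ge1$ and $\rh(1)\ge\rh(\lambda^*)=1$.

\subsection{Discrete time model}

At time $0$ the tree is a single node. In each step one node is selected, a node
with $k$ children having probability proportional to $w(k)$, and it receives a
new child. Let $Z_k(n)$ be the number of nodes with at least $k$ children after
$n$ steps. Counting nodes and edges gives
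\begin{equation}\label{eq:count}
Z_0(n)=n+1,\qquad \sum_{k=1}^\infty Z_k(n)=n .
\end{equation}
Define
\begin{equation}\label{eq:R}
R_k(n):=w(k-1)\bigl(Z_{k-1}(n)-Z_k(n)\bigr)\quad(k\ge1),\qquad
R_0(n):=\sum_{k=1}^\infty R_k(n).
\end{equation}
For every $k\ge0$, this is the combined weight of the nodes whose selection would
increase $Z_k$. In particular $R_0$ is the total weight of the tree. By
\eqref{eq:A} we have $w(k)\le C(k+1)$ for some constant $C$, and therefore
\begin{equation}\label{eq:linear}
0<R_0(n)\le C(2n+1).
\end{equation}

\subsection{Continuous time model}\label{sec:cont}

Here the nodes reproduce independently, a node with $k$ children producing the
next one at rate $w(k)$. The jump chain of this process is the discrete time
model. The $n$th jump occurs at time $T_n=\sum_{i<n}E_i/R_0(i)$, where the $E_i$
are independent exponential variables of mean $1$. Since
$\sum_i E_i/(2i+1)=\infty$ almost surely, \eqref{eq:linear} shows that
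$T_n\to\infty$. Writing $N_k(t)$ for the number of nodes with at least $k$
children at time $t$, we have
\[
N_k(t)=Z_k(n)\qquad\text{for }T_n\le t<T_{n+1}.
\]
So an almost sure limit of $Z_k(n)/Z_0(n)$ is also an almost sure limit of
$N_k(t)/N_0(t)$.

\section{Result and sketch of proof}

\begin{thm}
Assume \eqref{eq:A}. Then the equation $\rh(\lambda)=1$ has exactly one positive
solution $\lambda^*$, and almost surely, for every $k\in\N$,
\[
\lim_{t\to\infty}\frac{N_k(t)}{N_0(t)}
=\lim_{n\to\infty}\frac{Z_k(n)}{Z_0(n)}
=\prod_{j=0}^{k-1}\frac{w(j)}{\lambda^*+w(j)} .
\]
\end{thm}

The theorem of \cite{Rudas} is the convergence in probability of
$N_k(t)/N_0(t)$ to this limit in cases (\emph{a}) and (\emph{b}). In those cases
$w(k)\to\infty$ and $\sum_k1/w(k)=\infty$, so the formula also gives the decay
$\log c_k(\lambda^*)\sim-\lambda^*\sum_{j<k}1/w(j)$.

\subsection{Sketch of proof}

In continuous time, $R_k/Z_k$ is the relative growth rate of the $k$th count. Let
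$\lambda$ be the upper limit of $R_0/Z_0$, or $\gamma$ if that is larger. In the
first step we show that the asymptotic bound $R_k\le\lambda Z_k$ passes from $k$
to $k+1$. By \eqref{eq:R}, this says that $Z_k(n)/n$ is asymptotically at least
$c_k(\lambda)$. In the second step we look at times when $R_0/Z_0$ approaches its
upper limit, and find that $\rh(\lambda)\ge1$. The lower bounds therefore account
for all the edges, so they must be exact. This is the third step.

\section{Preliminary steps}

\subsection{The strong law for $Z_k(n)$}

For each $k\ge0$, the increment $Z_k(n+1)-Z_k(n)$ is $0$ or $1$, and its
conditional expectation given the first $n$ steps is $R_k(n)/R_0(n)$. Hence
\[
M_k(n):=Z_k(n)-Z_k(0)-\sum_{i=0}^{n-1}\frac{R_k(i)}{R_0(i)}
\]
is a martingale starting from $0$ with increments in $[-1,1]$. The
Azuma--Hoeffding inequality, $\pr(|M_k(n)|\ge\eps n)\le2e^{-\eps^2n/2}$, and the
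Borel--Cantelli lemma show that almost surely, for every fixed $k\ge0$,
\begin{equation}\label{eq:lln}
Z_k(n)=\sum_{i=0}^{n-1}\frac{R_k(i)}{R_0(i)}+o(n).
\end{equation}
No further probability will be used.

\subsection{A comparison of sequences}

A sequence that drifts towards another one inherits its upper bound.

\begin{lemma}
Let $U(n)$, $V(n)$ and $a(n)\ge0$ be real sequences such that
\[
V(n)=\sum_{i=0}^{n-1}a(i)\bigl(U(i)-V(i)\bigr)+o(n),
\]
where every term of the sum is at most a constant $B$. If
$\limsup U(n)/n\le0$, then $\limsup V(n)/n\le0$.
\end{lemma}

\begin{proof}
Call the sum $S(n)$. Given $\eps>0$, choose $n_0$ so that $U(n)\le\eps n$ and
$V(n)\ge S(n)-\eps n$ for all $n\ge n_0$. For such $n$, if $S(n)\ge2\eps n$, then
$V(n)\ge U(n)$ and so $S(n+1)\le S(n)$. Otherwise $S(n+1)\le2\eps n+B$. By
induction,
\[
S(n)\le\max\{S(n_0),\,2\eps n+B\}\qquad(n\ge n_0).
\]
Thus $\limsup V(n)/n\le2\eps$, and $\eps$ was arbitrary.
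\end{proof}

\section{Proof of the theorem}

Fix a realization for which \eqref{eq:lln} holds for all $k$, and set
\[
\lambda:=\max\Bigl\{\gamma,\ \limsup_{n\to\infty}\frac{R_0(n)}{n}\Bigr\}.
\]
This number is finite by \eqref{eq:linear}. For now it may depend on the
realization, which is harmless since \eqref{eq:lln} does not involve it.

Call $x=(x_k)_{k\ge0}$ a \emph{limit point} if, along some sequence of times
$n\to\infty$, we have $Z_k(n)/n\to x_k$ for all $k$. By diagonal selection, every
sequence of times tending to infinity has a subsequence that produces a limit
point. By \eqref{eq:count}, every limit point satisfies
\begin{equation}\label{eq:mass}
1=x_0\ge x_1\ge x_2\ge\dots\ge0,\qquad s:=\sum_{k=1}^\infty x_k\le1 .
\end{equation}

\subsection{First step: Upper bound on the growth rates}

Put $U_k(n):=R_k(n)-\lambda Z_k(n)$. We show by induction on $k$ that
\begin{equation}\label{eq:U}
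\limsup_{n\to\infty}\frac{U_k(n)}{n}\le0 .
\end{equation}
For $k=0$ this follows from the definition of $\lambda$. From
$R_{k+1}=w(k)(Z_k-Z_{k+1})$ we get the two identities
\begin{align}
w(k)Z_k-\bigl(w(k)+\lambda\bigr)Z_{k+1}&=U_{k+1},\notag\\
w(k)R_k-\bigl(w(k)+\lambda\bigr)R_{k+1}&=w(k)\bigl(U_k-U_{k+1}\bigr).
\label{eq:key}
\end{align}
Substitute \eqref{eq:lln} into the first and apply the second:
\[
U_{k+1}(n)=\sum_{i=0}^{n-1}\frac{w(k)}{R_0(i)}
\bigl(U_k(i)-U_{k+1}(i)\bigr)+o(n).
\]
By \eqref{eq:key}, each term of this sum is at most $w(k)R_k(i)/R_0(i)\le w(k)$.
So the Lemma carries \eqref{eq:U} from $k$ to $k+1$.

Consequently every limit point satisfies
\begin{equation}\label{eq:r}
r_k:=w(k-1)(x_{k-1}-x_k)\le\lambda x_k\qquad(k\ge1).
\end{equation}
Equivalently, $x_k\ge\frac{w(k-1)}{\lambda+w(k-1)}\,x_{k-1}$. Since $x_0=1$, it
follows that
\begin{equation}\label{eq:lower}
x_k\ge c_k(\lambda)\qquad(k\ge1),
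\end{equation}
with equality for all $k$ if \eqref{eq:r} is an equality for all $k$.

\subsection{Second step: Lower bound on $\rh(\lambda)$}

We claim that $\rh(\lambda)\ge1$. If $\lambda=\gamma$, this is assumption
\eqref{eq:A}. Suppose then that $\lambda>\gamma$. Fix $\beta$ with
$\gamma<\beta<\lambda$, and take a limit point $x$ along times at which
$R_0(n)/n\to\lambda$.

Let $K$ be so large that $w(j)\le\beta j$ for all $j\ge K$. The nodes with fewer
than $K$ children have combined weight $R_1+\dots+R_K$. The remaining nodes have
$KZ_K+\sum_{k>K}Z_k$ children in all. Using \eqref{eq:count}, we get
\[
R_0(n)\le\sum_{k=1}^KR_k(n)+\beta\Bigl(KZ_K(n)+n-\sum_{k=1}^KZ_k(n)\Bigr).
\]
Divide by $n$, pass to the limit along the chosen times, and then let
$K\to\infty$. The sequence $(x_k)$ is monotone and summable, so $Kx_K\to0$, and
we obtain $\lambda\le\sum_{k\ge1}r_k+\beta(1-s)$. This can be rewritten as
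\begin{equation}\label{eq:defect}
\sum_{k=1}^\infty(\lambda x_k-r_k)+(\lambda-\beta)(1-s)\le0 .
\end{equation}
By \eqref{eq:mass} and \eqref{eq:r} no term on the left is negative, so all of
them vanish. Thus $s=1$, and \eqref{eq:r} is an equality for every $k$. Hence
$x_k=c_k(\lambda)$ for every $k$, and $\rh(\lambda)=s=1$.

\subsection{Third step: End of proof}

Now let $x$ be an arbitrary limit point. By \eqref{eq:mass}, \eqref{eq:lower} and
the second step,
\[
1\ge\sum_{k=1}^\infty x_k\ge\sum_{k=1}^\infty c_k(\lambda)=\rh(\lambda)\ge1 .
\]
So $\rh(\lambda)=1$ and $x_k=c_k(\lambda)$ for every $k$. As there is only one
limit point, $Z_k(n)/n\to c_k(\lambda)$ for every $k$.

The function $\rh$ is infinite at $0$ and strictly decreasing where it is finite.
Therefore the solution of $\rh(\lambda)=1$ that we have found is positive and
unique. In particular it is the same number $\lambda^*$ for all the realizations
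considered. Since $Z_0(n)=n+1$, this proves the theorem in discrete time, and
Section~\ref{sec:cont} gives it in continuous time. \qed

\begin{remark}
Suppose that in the discrete time model each new node selects $m$ parents
independently, children being counted with multiplicity. If $\gamma<\infty$ and
$\rh(\gamma)\ge m$, as in cases (\emph{a}) and (\emph{b}), then
$Z_k(n)/n\to c_k(\lambda^*)$ almost surely, where now $\rh(\lambda^*)=m$.

To see this, note that $\sum_{k\ge1}Z_k(n)=mn$, and redefine
$R_0:=\frac1m\sum_{k\ge1}R_k$. Then $R_0(n)=O(n)$ as before. Also
$R_0(n)\to\infty$, because at least half of the nodes have at most $2m$ children.
For $k\ge1$ the increment of $Z_k$ lies in $[0,m]$. It equals the number of
selections falling on nodes with $k-1$ children, unless some node with fewer than
$k$ children is selected more than once. That event has conditional probability
at most $m\max_{j<k}w(j)/R_0(n)$, which tends to $0$. So the increment has
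conditional mean $R_k(n)/R_0(n)+o(1)$, and \eqref{eq:lln} still holds. The first
step now applies with $B=mw(k)$. We have $s\le m$ in \eqref{eq:mass}, and $m-s$
takes the place of $1-s$ in \eqref{eq:defect}. The third step becomes
$m\ge s\ge\rh(\lambda)\ge m$.
\end{remark}

\end{document}
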